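\documentclass{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\term}{terms}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}

\begin{document}

\title[The Andersen-Mattes-Reshetikhin bracket counts intersections]{A short proof that the Andersen-Mattes-Reshetikhin bracket counts intersections of loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many times must two loops in given free homotopy classes on an oriented surface intersect? Cahn and Chernov proved that, for distinct classes, the answer is the number of terms in their Andersen-Mattes-Reshetikhin Poisson bracket.

We give a one-page proof of this theorem. For a suitable pair of loops, the sign of each intersection point can be read off from its chord diagram, so no two terms cancel. The same argument covers closed and noncompact surfaces, and it does not depend on whether the classes are powers of a common loop.
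\end{abstract}

\maketitle

\section{Basic definitions and main result}

All loops are smooth maps of $S^1=\R/\Z$. The letter $F$ denotes an oriented surface, which may be noncompact and may have boundary. An {\it intersection point} of loops $a_1,a_2\colon S^1\to F$ is a pair $(t_1,t_2)\in S^1\times S^1$ with $a_1(t_1)=a_2(t_2)$, and $i(a_1,a_2)$ is the number of such pairs. Two free homotopy classes $\alpha_1,\alpha_2$ have {\it minimal intersection number}
\[
\#(\alpha_1,\alpha_2)=\min\{\,i(a_1,a_2): a_1\in\alpha_1,\ a_2\in\alpha_2\,\}.
\]
If $\gamma=\sum_k j_k\tau_k$ is an integer combination of distinct basis elements, its {\it number of terms} is $\term(\gamma)=\sum_k|j_k|$.

Goldman's Lie bracket~\cite{Goldman} of $\alpha_1$ and $\alpha_2$ is a signed sum over intersection points, each of which contributes the class of the product of the two loops at that point. Chas proved that its number of terms is $\#(\alpha_1,\alpha_2)$ when one class contains a simple loop~\cite{ChasMinimal}. She also found classes that cannot be made disjoint although their Goldman bracket vanishes~\cite{ChasCombinatorial}.

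The Poisson bracket $\{\alpha_1,\alpha_2\}$ of Andersen, Mattes and Reshetikhin~\cite{AMR1,AMR2} joins the two loops by a chord instead of multiplying them. Cahn and Chernov showed that this is enough to recover the minimal intersection number.

\begin{mainthm}[Cahn-Chernov~\cite{CahnChernov}]\label{main}
For any two distinct free homotopy classes $\alpha_1,\alpha_2$ of loops on an oriented surface $F$,
\[
\term(\{\alpha_1,\alpha_2\})=\#(\alpha_1,\alpha_2).
\]
\end{mainthm}

We give a new proof in Section~\ref{proof}. A chord diagram in the bracket determines two deck transformations, up to simultaneous conjugation, and so it determines the direction in which their axes cross. For a suitable pair of loops this direction is the sign of the intersection point. Hence equal diagrams have equal signs.

\begin{remark}{\it Earlier work.}
Chernov~\cite{Chernov} sketched a proof of Theorem~\ref{main} for classes that are not powers of a common loop. The complete proof in~\cite{CahnChernov} uses methods of Cahn~\cite{Cahn}. It shows that different crossings of primitive geodesics give different diagrams. To do so it solves conjugacy equations using centralizers, with cases according to the relative position of the chords and the signs of certain exponents. The torus, boundary curves, powers of a common loop and noncompact surfaces each receive their own argument. We compare only the signs, and need none of this analysis.

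The ingredients of our proof are known. The use of geodesics to minimize intersections is classical; see Turaev-Viro~\cite{TuraevViro} and Freedman-Hass-Scott~\cite{FHS}. A sideways push of a geodesic is used in~\cite{CahnChernov} for powers of a common loop, and we apply it to all pairs. The crossing sign $\iota(g,h)$ of two axes is the one in the formula of Chas and Gadgil~\cite{ChasGadgil} for the Goldman bracket; they also note that parabolic classes have zero intersection numbers. In a similar spirit, Kabiraj~\cite{Kabiraj} reproved the theorem of~\cite{ChasMinimal} by showing that equal terms of the Goldman bracket force equal angles. What we add is the observation that $\iota$ is an invariant of the chord diagram, and that Theorem~\ref{main} follows directly from this.
\end{remark}

\section{The Andersen-Mattes-Reshetikhin bracket of two loops}\label{bracket}

We may assume that $F$ is connected, since both sides in Theorem~\ref{main} vanish for loops in different components. We may also assume that $\partial F=\emptyset$, since pushing $F$ into its interior along a collar changes neither side. Let $X$ be the universal cover of $F$ and $\Gamma$ its deck group. Free homotopy classes of loops correspond to conjugacy classes in $\Gamma$.

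The algebra of~\cite{AMR1,AMR2} is spanned by homotopy classes of chord diagrams on $F$, modulo the $4T$-relations. Every diagram in such a relation has at least two chords, so the diagrams with one chord are linearly independent. We need only those made of two circles joined by a chord. The chord is mapped to a point, so such a diagram is a free homotopy class of maps $S^1\vee S^1\to F$, where the circles are oriented but not ordered.

For $g,h\in\Gamma$, let $g\bullet h$ be the diagram obtained by projecting two paths in $X$ that run from a point $x$ to $gx$ and to $hx$. A free homotopy conjugates both loops of a wedge by the track of the wedge point. Therefore
\begin{equation}\label{conj}
g\bullet h=g'\bullet h'\ \Longrightarrow\ (sgs^{-1},shs^{-1})\in\{(g',h'),(h',g')\}\ \text{ for some }s\in\Gamma.
\end{equation}

Call $a_1\in\alpha_1$ and $a_2\in\alpha_2$ {\it transverse} if at every intersection point $p=(t_1,t_2)$ the vectors $a_1'(t_1),a_2'(t_2)$ form a basis. There are then finitely many such points. Let $\sign(p)=\pm1$ be the orientation of this basis, and let $D_p$ be the diagram formed by $a_1$, $a_2$ and a chord from $t_1$ to $t_2$. The bracket is
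\begin{equation}\label{def}
\{\alpha_1,\alpha_2\}=\sum_p\sign(p)\,D_p,
\end{equation}
and it does not depend on the representatives~\cite{AMR1,AMR2}. One usually requires the pair to be generic as well. This makes no difference, because a $C^1$-small perturbation of a transverse pair preserves its list of signs and diagrams.

Formula~\eqref{def} gives the easy half of Theorem~\ref{main}:
\begin{equation}\label{easy}
\term(\{\alpha_1,\alpha_2\})\le\#(\alpha_1,\alpha_2).
\end{equation}
Here we use the standard fact that a pair with $i(a_1,a_2)<\infty$ can be made transverse without increasing $i(a_1,a_2)$. To see it, surround the common points by small disjoint disks whose boundaries are transverse to both loops, and straighten each arc in each disk, keeping its ends fixed. A segment of $a_1$ and a segment of $a_2$ now meet only if their ends alternate on the boundary circle. In that case they cross once, and the original arcs met too. Finally, round the corners.

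\section{Proof of Theorem~\ref{main}}\label{proof}

The sphere has only one free homotopy class, so $F\ne S^2$. We use two textbook facts.

{\it 1. (Uniformization~\cite[Chapter IV]{FarkasKra}.) A connected oriented surface without boundary, other than $S^2$, has a complete metric of constant curvature $0$ or $-1$.} Thus $X$ is $\R^2$ or $\Hy^2$, and $\Gamma$ acts freely and properly discontinuously by orientation preserving isometries.

{\it 2. (See~\cite[Chapter 7]{Beardon}.) An orientation preserving isometry of $X$ without fixed points is either a translation along a geodesic line, or a parabolic isometry of $\Hy^2$, given by $z\mapsto z\pm1$ in suitable upper half-plane coordinates.} We call such a line an {\it axis} and orient it in the direction of translation. In $\Hy^2$ the axis is unique, and in $\R^2$ it is unique up to parallel shift.

\medskip
{\bf Suppose first that one class, say $\alpha_1$, is trivial or parabolic.} Fix $a_2\in\alpha_2$. If $\alpha_1$ is trivial, it contains a constant loop missing $a_2$. If it is parabolic, the horizontal segment at height $y$ projects to a noncontractible loop in $\alpha_1$ of length $1/y$. For large $y$ this loop misses $a_2$, because the injectivity radius has a positive lower bound on the compact set $a_2(S^1)$. In both cases $\#(\alpha_1,\alpha_2)=0$, and~\eqref{easy} gives the theorem.

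\medskip
{\bf Now suppose that both classes consist of translations.} For translations $g,h\in\Gamma$ put
\[
\iota(g,h)=
\begin{cases}
+1&\text{if an axis of $h$ crosses an axis of $g$ from right to left,}\\
-1&\text{if it crosses from left to right,}\\
0&\text{if the axes are disjoint or coincide as sets.}
\end{cases}
\]
By Fact 2 the choice of axes does not matter. Since $\Gamma$ preserves orientation,
\begin{equation}\label{inv}
\iota(sgs^{-1},shs^{-1})=\iota(g,h)\qquad\text{for all }s\in\Gamma.
\end{equation}

\subsection{The choice of loops}\label{choice}
Let $a_2\in\alpha_2$ be a closed geodesic, obtained by projecting an axis. Its lifts are lines in $X$, and they form a locally finite family because $\Gamma$ acts properly discontinuously. Let $g\in\Gamma$ represent $\alpha_1$, and let $L$ be an axis of $g$.

The union $C$ of the lifts of $a_2$ that are disjoint from $L$ is closed and $g$-invariant. As $L$ is compact modulo $g$, there is an $\varepsilon>0$ such that no point of $C$ is within distance $\varepsilon$ of $L$. Let $L_\varepsilon$ be the curve of points at distance $\varepsilon$ to the left of $L$, oriented like $L$. It is $g$-invariant, and its arc from a point to the $g$-image of that point projects to a loop $a_1\in\alpha_1$.

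\subsection{The sign of an intersection point}
Let $p=(t_1,t_2)$ be an intersection point of $a_1$ and $a_2$. Choose $x\in L_\varepsilon$ corresponding to the parameter $t_1$, and let $M$ be the lift of $a_2$ that passes through $x$ at time $t_2$. One period of $a_2$ moves $x$ along $M$ to $h_px$, where $h_p\in\Gamma$ represents $\alpha_2$ and has axis $M$. Thus $D_p=g\bullet h_p$.

The line $M$ contains a point at distance exactly $\varepsilon$ from $L$. So it is different from $L$, and it meets $L$ by the choice of $\varepsilon$. Hence $M$ crosses $L$.

{\it A line that crosses $L$ crosses $L_\varepsilon$ transversally and in the same direction.} In $\R^2$ this holds because $L_\varepsilon$ is parallel to $L$. In the upper half-plane, take $L$ to be the imaginary axis. Then $L$ and $L_\varepsilon$ are Euclidean rays from $0$, and the line is a semicircle with ends on opposite sides of $0$. Such a semicircle crosses all rays from $0$ transversally and in the same direction.

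Consequently $a_1$ and $a_2$ are transverse, and $\sign(p)=\iota(g,h_p)$ for every $p$.

\subsection{No two terms cancel}
Suppose that $D_p=D_q$, that is, $g\bullet h_p=g\bullet h_q$. Since $\alpha_1\ne\alpha_2$, the element $g$ is not conjugate to $h_q$. So~\eqref{conj} says that $(g,h_p)$ and $(g,h_q)$ are simultaneously conjugate, and~\eqref{inv} gives $\sign(p)=\sign(q)$. Thus there is no cancellation in~\eqref{def}, and
\[
\term(\{\alpha_1,\alpha_2\})=i(a_1,a_2)\ge\#(\alpha_1,\alpha_2).
\]
Together with~\eqref{easy}, this proves Theorem~\ref{main}.\qed

\section{An example}

Let $b$ be a figure-eight geodesic on a hyperbolic pair of pants. Its double point divides it into loops $u$ and $v$. Let $\alpha$ be the class of $b=uv$, and let $k\ge1$. The push-off of $b$ from Subsection~\ref{choice} meets $b$ twice, near the double point, and so
\[
\{\alpha,\alpha^k\}=\pm k\,\bigl(uv\bullet(vu)^k-vu\bullet(uv)^k\bigr).
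\]
The axes of $uv$ and $vu$ cross, so $\iota(uv,(vu)^k)=-\iota(vu,(uv)^k)\ne0$. For $k\ge2$ the two diagrams are therefore different, and $\#(\alpha,\alpha^k)=2k$. For $k=1$ they become equal when the circles are exchanged, and the bracket vanishes. Yet $\#(\alpha,\alpha)=2$, because $4=\#(\alpha,\alpha^2)\le2\,\#(\alpha,\alpha)$. The hypothesis $\alpha_1\ne\alpha_2$ in Theorem~\ref{main} serves to rule out this exchange.

\end{document}
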